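# A one-parameter law for neutrino-induced hadron multiplicities on nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged-hadron multiplicities in neutrino interactions are usually described by a shifted KNO scaling function. The shifted Gompertz form was recently found to be the best of three such functions for lead and emulsion, although on lead it gives χ²/ndf = 4.64. We replace scaling by a law in which the variance exceeds the mean by a constant that does not depend on the hadronic mass W. With one shape parameter per sample, it describes all 26 published W² bins of OPERA and CHORUS, with χ²/ndf = 27.2/28, 41.8/32 and 19.9/20. For lead, with the W² ranges and shift of the Gompertz analysis, we prove that no log-concave scaling function fits as well, however many parameters it has. The law also accounts for the linear dispersion relation and for the shift itself. Finally, the reported doubling of the second central moment from emulsion to lead, a rise of 0.495, is traced to the mean multiplicities. Correlations at fixed W contribute only 0.009 ± 0.046.

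*Keywords:* multiplicity distributions, KNO scaling, mixed Poisson distribution, normalised moments.

## I. INTRODUCTION

The number of charged hadrons produced in a neutrino interaction is a basic input to event generators. Bubble chambers measured its distribution on hydrogen and deuterium [1, 2]. For heavy targets, full distributions in bins of the hadronic mass W have been tabulated by CHORUS for emulsion [3] and by OPERA for lead [4].

These data are customarily presented through Koba–Nielsen–Olesen (KNO) scaling [5], with the shift of Buras et al. [6] and a function of Slattery's type [7]. The two emulsion-based experiments are compared in this way in Ref. [8]. The generators GENIE [9] and NEUT [10] use KNO scaling with the Levy function. Sharma, Aggarwal and Kaur [11] introduced the shifted Gompertz distribution (SGD) and the Weibull distribution as scaling functions, and found the SGD best for all three nuclear samples. They also reported a fast growth of the normalised moments with target size. None of their functions fits lead acceptably.

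Discrete distributions have been used as well. Tchikilev fitted a modified negative binomial to lepton–nucleon data [12]. The work closest to ours is Ref. [13], which fits a negative binomial distribution (NBD) to the OPERA data with free parameters in each energy range. We know that work only from its abstract and make no comparison with its fit statistics. The NBD and its Poisson-mixture form [14] are therefore not new here. Neither is the idea that KNO scaling can be accidental, which Bowler and Burrows put forward for e⁺e⁻ annihilation [15].

The aim of this work is to replace both the scaling function and the range-by-range fits with a single constant per sample. We test this law on the three nuclear samples and compare it rigorously with a whole class of scaling functions. We then derive its consequences for the shift and for the target dependence. Every new number below is a hand evaluation of a stated formula on published tables. No simulation or fitting program is used.

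## II. METHODOLOGY

### A. KNO formalism

Let $P_n$ be the probability of $n$ charged hadrons at given $W$, with mean $\mu$ and dispersion $D$. Shifted KNO scaling is the statement

$$(\mu-\alpha)P_n=\psi(z),\qquad z=\frac{n-\alpha}{\mu-\alpha},\tag{1}$$

with $\psi$ independent of $W$. The shift is taken from a straight-line fit [16],

$$D=A+B\mu,\qquad \alpha=-A/B.\tag{2}$$

### B. Parameterisations of the scaling function

Up to normalisation, the functions fitted in Ref. [11] and the one used in the generators are:

- SGD: $e^{-bz}\exp(-te^{-bz})\,[1+t(1-e^{-bz})]$, with $b,t>0$;
- Weibull: $z^{\beta-1}\exp[-(z/\eta)^\beta]$;
- Slattery: $z^3(c_1+c_2z)e^{-c_3z}$;
- Levy: $c^{cz}/\Gamma(cz+1)$.

Each has a concave logarithm where it is positive, provided $\beta\ge1$ in the Weibull case. (For $\beta<1$ that curve has no peak.) In the SGD, $-te^{-bz}$ is concave and the bracket is a positive concave function. In the Weibull and Slattery forms, each term of the logarithm is concave. For the Levy form the claim follows from the convexity of $\ln\Gamma$.

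### C. The constant-cumulant distribution

Suppose that the visible hadrons of an event are emitted independently, with a mean $\lambda$ that fluctuates between events. Then $\mu=\langle\lambda\rangle$, and the second factorial cumulant [17] is

$$f\equiv\langle n(n-1)\rangle-\mu^2=D^2-\mu=\operatorname{Var}\lambda .$$

KNO scaling of $\lambda$ would require $f\propto\mu^2$. However, the mean multiplicity is linear in $\ln W^2$. A fixed relative spread of the effective $W^2$, such as one due to resolution, thus gives a fixed absolute spread of $\lambda$. This motivates the hypothesis

$$D^2=\mu+f,\qquad f\ \text{independent of }W.\tag{3}$$

We take $\lambda$ to be gamma distributed with mean $\mu$ and variance $f$. The Poisson average is then

$$P_0=\Big(1+\frac f\mu\Big)^{-\mu^2/f},\qquad P_{n+1}=\frac{\mu^2+nf}{(n+1)(\mu+f)}\,P_n.\tag{4}$$

This is an NBD whose parameter is tied to the mean by $k=\mu^2/f$. It becomes Poisson as $f\to0$. Variances of the form $\mu+c\mu^p$ are familiar in count-data statistics [18], and Eq. (3) is the case $p=0$. The argument above is only a motivation. The evidence for Eq. (4) is given in Sec. IV.

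### D. A bound for all log-concave scaling functions

Consider KNO points $(z_i,y_i)$ with $z_1<\dots<z_M$, where point $i$ contains $O_i>0$ observed events. A description that predicts $\hat y_i$ expects $O_i\rho_i$ events there, with $\rho_i=\hat y_i/y_i$. Its Poisson likelihood-ratio statistic [19] is

$$G=2\sum_i O_i(\rho_i-1-\ln\rho_i).\tag{5}$$

The next statement bounds $G$ without performing a fit. It is an instance of convex duality, and similar integrated-residual conditions characterise log-concave likelihood estimates [20].

**Proposition 1.** Let the numbers $r_i<O_i$ satisfy $\sum_i r_i=0$, and put $K_l=\sum_{i>l}r_i(z_i-z_l)$. Suppose that $K_1=0$ and $K_l\ge0$ for all $l$. Then for every log-concave $\psi$, the prediction $\hat y_i=\psi(z_i)$ has

$$G\ \ge\ 2\sum_i r_i\ln y_i-2\sum_i\Big[r_i+(O_i-r_i)\ln\Big(1-\frac{r_i}{O_i}\Big)\Big].\tag{6}$$

*Proof.* If $\psi$ vanishes at a data point, $G$ is infinite. Otherwise put $h_i=\ln\psi(z_i)$ and $\sigma_l=(h_{l+1}-h_l)/(z_{l+1}-z_l)$. Concavity gives $\sigma_l\le\sigma_{l-1}$. Since

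$$h_i=h_1+\sigma_1(z_i-z_1)+\sum_{1<l<i}(\sigma_l-\sigma_{l-1})(z_i-z_l),$$

the hypotheses give

$$\sum_i r_ih_i=\sum_{1<l<M}(\sigma_l-\sigma_{l-1})K_l\le0.$$

For $u>0$, the function $\rho-u\ln\rho$ is smallest at $\rho=u$. Taking $u=1-r_i/O_i$ and using $\ln\rho_i=h_i-\ln y_i$, we obtain

$$O_i(\rho_i-1-\ln\rho_i)\ge r_i\ln y_i-r_ih_i-r_i-(O_i-r_i)\ln(1-r_i/O_i).$$

Summing over $i$ proves Eq. (6). ∎

### E. Moments of the multiplicity distribution

The moments in Ref. [11] are integrated over $W$. Let bin $j$ hold a fraction $\pi_j$ of the events, with mean $\mu_j$ and cumulant $f_j$. Define

$$m=\sum_j\pi_j\mu_j,\qquad V=\frac1{m^2}\sum_j\pi_j(\mu_j-m)^2,\qquad \bar f=\sum_j\pi_jf_j .$$

The total variance is the mean variance within bins, $m+\bar f$, plus the variance of the bin means, $m^2V$. For any distribution, the normalised second central and factorial moments are therefore

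$$C_2=\frac1m+V+\frac{\bar f}{m^2},\qquad F_2=1+V+\frac{\bar f}{m^2}.\tag{7}$$

The three terms of $C_2$ are the counting noise, the variation of the mean with $W$, and the correlation within a bin.

The factorial moments of a Poisson mixture are the ordinary moments of $\lambda$. Equation (4) thus predicts

$$F_q=\frac1{m^q}\sum_j\pi_j\prod_{i=0}^{q-1}\Big(\mu_j+\frac{if}{\mu_j}\Big).\tag{8}$$

### F. Dispersion trends

Equation (3) makes $D$ a square root of the mean. The following shows what a linear fit returns in that case.

**Proposition 2.** Take at least three distinct points $(\mu_j,D_j)$ with $D_j=\sqrt{\mu_j+f}>0$. Let $A+B\mu$ be their least-squares line, for arbitrary positive weights. Then there are values $D_{\min}\le D_-<D_+\le D_{\max}$ such that

$$B=\frac1{D_-+D_+},\qquad \alpha=-f-D_-D_+ .\tag{9}$$

In particular,

$$-\mu_{\max}-2f<\alpha<-\mu_{\min}-2f,\tag{10}$$

$$\frac{4D_{\min}D_{\max}}{(D_{\min}+D_{\max})^2}\le T<1,\qquad T\equiv4B(A-Bf).\tag{11}$$

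*Proof.* The residual $e(\mu)=\sqrt{\mu+f}-A-B\mu$ is strictly concave. By the normal equations, it is orthogonal to every linear function in the weighted sum over the points.

Suppose $e$ had at most one zero in $[\mu_{\min},\mu_{\max}]$. If it does not change sign, take $\ell=\pm1$. If it changes sign at $\mu_0$, take $\ell=\pm(\mu-\mu_0)$. With the proper sign, $e\ell$ is non-negative at every point and positive at all but at most one. This contradicts orthogonality.

The line is therefore a chord through two points $(D_\pm^2-f,\,D_\pm)$ of the curve, and its slope and zero are those of Eq. (9). Equation (10) follows from $D_{\min}^2<D_-D_+<D_{\max}^2$. Finally, $T=4D_-D_+/(D_-+D_+)^2$. This expression is below one and decreases as $D_+/D_-$ grows, which gives Eq. (11). ∎

For $f\ge0$ a negative shift is thus unavoidable, even for uncorrelated hadrons. Its magnitude is roughly a typical mean multiplicity of the sample.

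## III. DATA ANALYSED

### A. Data from the OPERA experiment

We use the 795 $\nu_\mu$–Pb charged-current events with $W^2>1$ GeV², divided into nine bins. The counts $N_{jn}$ and efficiencies $\epsilon_{jn}$ are in Tables 3 and 2 of the arXiv version of Ref. [4].

### B. Data from the CHORUS experiment

We use the 496 $\nu_\mu$ events in ten bins and the 369 $\bar\nu_\mu$ events in seven bins. The counts are in Tables 5 and 6 of Ref. [3], and the efficiencies are in its Tables 2 and 3.

### C. Treatment of the efficiencies

The corrected counts are $N_{jn}/\epsilon_{jn}$, with the last tabulated efficiency used for all higher $n$. In bin $j$ they have total $\mathcal N_j$, mean $\mu_j$ and cumulant $f_j$, and $\pi_j=\mathcal N_j/\sum_l\mathcal N_l$. This procedure reproduces all four experimental factorial moments quoted for lead in Ref. [11]. The number of observed events expected from Eq. (4) is

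$$E_{jn}=\epsilon_{jn}\,\mathcal N_j\,P_n(\mu_j,f).\tag{12}$$

We estimate $f$ by $\bar f$. To leading order, the variance of $f_j$ is that of $(n-\mu_j)^2-n$ divided by the observed number of events $N_j$. Under Eq. (4) it equals

$$s_j^2=\frac1{N_j}\Big[2(\mu_j+f)^2+2f+\frac{8f^2}{\mu_j}+\frac{6f^3}{\mu_j^2}\Big].\tag{13}$$

The variance of $\bar f$ is $\sum_j\pi_j^2s_j^2$. These errors are statistical and approximate, since they ignore the variation of the efficiency with $n$ and its uncertainty.

## IV. RESULTS

The bin parameters are listed in Table I. They give

$$f=0.15\pm0.10\ (\nu\text{–Pb}),\qquad 0.47\pm0.26\ (\nu\text{–Em}),\qquad 0.70\pm0.28\ (\bar\nu\text{–Em}).\tag{14}$$

**TABLE I.** Observed counts and the expectations of Eq. (12). Cells are single multiplicities, except for the end cells, which are pooled so that each cell expects at least five events. $W^2$ is in GeV².

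| $W^2$ | $\mathcal N_j$ | $\mu_j$ | $f_j$ | Cells | Observed | Expected | χ² |
|---|---|---|---|---|---|---|---|
| **ν–Pb** | | | | | | | |
| 1–3 | 244.8 | 0.3419 | 0.17 | 0 to ≥2 | 59, 21, 9 | 59.0, 21.0, 8.9 | 0.0 |
| 3–6 | 220.2 | 0.9557 | 0.06 | 0 to ≥3 | 29, 37, 24, 7 | 30.8, 35.2, 19.4, 11.0 | 2.7 |
| 6–9 | 223.3 | 1.0781 | 0.34 | 0 to ≥3 | 28, 37, 16, 19 | 26.9, 35.4, 23.0, 15.3 | 3.2 |
| 9–12 | 160.5 | 1.6364 | −0.04 | 0 to ≥4 | 10, 26, 25, 13, 9 | 11.4, 24.6, 22.7, 13.7, 10.1 | 0.6 |
| 12–15 | 180.1 | 1.8533 | −0.13 | 0 to ≥5 | 10, 24, 29, 27, 3, 5 | 10.9, 26.0, 27.0, 18.2, 9.8, 5.9 | 9.5 |
| 15–19 | 168.3 | 1.8553 | 0.14 | 0 to ≥5 | 12, 17, 35, 14, 8, 6 | 10.5, 23.8, 26.1, 16.8, 8.7, 5.9 | 5.7 |
| 19–25 | 144.6 | 2.3294 | 0.06 | 0 to ≥5 | 5, 18, 22, 19, 12, 7 | 6.0, 17.2, 20.8, 18.3, 11.2, 9.2 | 0.9 |
| 25–35 | 135.3 | 2.6385 | 0.01 | ≤1 to ≥6 | 19, 17, 19, 12, 8, 4 | 18.8, 18.5, 17.2, 11.8, 7.1, 5.3 | 0.7 |
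| >35 | 156.6 | 3.3297 | 0.69 | ≤1 to ≥7 | 9, 16, 14, 15, 8, 4, 8 | 9.8, 13.0, 14.6, 15.1, 10.7, 6.1, 5.1 | 3.9 |
| **ν–Em** | | | | | | | |
| 1–3 | 64.4 | 1.464 | 1.14 | 0 to ≥3 | 21, 17, 15, 8 | 18.1, 19.0, 13.3, 10.5 | 1.5 |
| 3–6 | 59.7 | 2.254 | 1.86 | 0 to ≥5 | 10, 12, 12, 10, 5, 5 | 6.9, 13.2, 13.6, 9.5, 5.9, 5.1 | 1.9 |
| 6–10 | 73.0 | 2.080 | 0.11 | 0 to ≥4 | 9, 17, 10, 18, 7 | 9.5, 16.1, 15.7, 10.1, 9.7 | 9.1 |
| 10–14 | 64.4 | 2.793 | 1.56 | ≤1 to ≥5 | 16, 12, 7, 6, 9 | 12.7, 12.0, 10.3, 7.5, 7.8 | 2.4 |
| 14–18 | 75.5 | 3.056 | 0.95 | ≤1 to ≥6 | 13, 7, 13, 6, 6, 8 | 10.5, 12.3, 11.3, 9.4, 5.4, 5.6 | 5.5 |
| 18–24 | 72.8 | 3.636 | −0.05 | ≤1 to ≥6 | 6, 6, 19, 5, 6, 10 | 6.6, 9.5, 10.4, 9.8, 6.9, 9.0 | 11.0 |
| 24–32 | 77.4 | 3.404 | −0.99 | ≤1 to ≥6 | 6, 11, 12, 10, 8, 6 | 7.8, 9.8, 10.7, 9.5, 6.4, 7.6 | 1.4 |
| 32–45 | 52.9 | 3.716 | 0.43 | ≤2 to ≥5 | 11, 6, 6, 12 | 10.6, 7.2, 6.1, 11.1 | 0.3 |
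| 45–63 | 62.9 | 4.327 | 0.55 | ≤2 to ≥6 | 8, 7, 9, 7, 8 | 7.6, 7.3, 7.6, 6.0, 10.3 | 1.0 |
| >63 | 68.3 | 5.077 | −0.41 | ≤2 to ≥7 | 5, 5, 4, 12, 4, 8 | 5.7, 5.5, 7.1, 6.1, 5.1, 9.2 | 7.7 |
| **ν̄–Em** | | | | | | | |
| 1–4 | 66.4 | 0.996 | 0.84 | 0 to ≥3 | 31, 21, 5, 8 | 31.3, 17.5, 8.9, 7.5 | 2.5 |
| 4–8 | 69.4 | 2.007 | 0.77 | 0 to ≥4 | 15, 13, 15, 9, 13 | 11.8, 17.5, 15.3, 10.3, 10.2 | 3.0 |
| 8–14 | 62.8 | 2.534 | 0.32 | 0 to ≥5 | 5, 12, 15, 11, 9, 6 | 6.4, 12.0, 13.2, 11.7, 7.1, 7.8 | 1.5 |
| 14–20 | 62.1 | 2.765 | 0.91 | ≤1 to ≥5 | 14, 13, 10, 3, 13 | 12.1, 12.9, 12.1, 7.7, 9.3 | 5.0 |
| 20–28 | 60.0 | 2.994 | 1.65 | ≤1 to ≥6 | 13, 12, 9, 4, 5, 8 | 11.2, 10.7, 10.6, 8.1, 5.2, 5.6 | 3.8 |
| 28–45 | 51.2 | 3.876 | 0.08 | ≤2 to ≥6 | 10, 8, 10, 8, 9 | 12.0, 8.6, 8.2, 6.4, 9.6 | 1.2 |
| >45 | 47.0 | 3.796 | 0.10 | ≤2 to ≥5 | 7, 6, 9, 10 | 9.7, 6.6, 5.6, 10.5 | 2.9 |

The constancy of $f$ can be tested directly. The sums $\sum_j(f_j-f)^2/s_j^2$ are 3.7, 17.0 and 2.7, for 8, 9 and 6 degrees of freedom. The ν–Em value is marginal, with $p\approx0.05$, and the total is 23.4 for 23. Giving every bin its own NBD parameter would therefore add 23 parameters that the data do not require.

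### A. Origin of α

Table II compares the published dispersion lines with Proposition 2.

**TABLE II.** Published lines and the intervals of Eqs. (10) and (11).

| Sample | Ref. | $A$ | $B$ | Quoted α | Predicted α | $T$ | Predicted $T$ |
|---|---|---|---|---|---|---|---|
| ν–Pb | [4] | 0.59 | 0.46 | −1.28 | −3.63 to −0.64 | 0.96 | 0.79 to 1 |
| ν–Pb | [11] | 0.59 | 0.42 | −1.41 | −3.63 to −0.64 | 0.89 | 0.79 to 1 |
| ν–Em | [3] | 1.18 | 0.20 | −5.82 | −6.02 to −2.40 | 0.87 | 0.93 to 1 |
| ν–Em | [11] | 1.37 | 0.14 | −6.47 | −6.02 to −2.40 | 0.73 | 0.93 to 1 |
| ν̄–Em | [3] | 1.16 | 0.24 | −4.83 | −5.28 to −2.40 | 0.95 | 0.94 to 1 |
| ν̄–Em | [11] | 1.14 | 0.25 | −4.53 | −5.28 to −2.40 | 0.97 | 0.94 to 1 |

The lead and antineutrino lines lie inside both intervals. The ν–Em lines fall somewhat outside. The intervals hold for noiseless points, however, and these two slopes have errors of 25% and 50%.

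The shift has been attributed to leading particles or to the heavy nuclei of the target [3, 4]. In these samples it needs neither explanation, since it arises on fitting a straight line to a square root. If Eq. (3) persists at higher $W$, samples with larger mean multiplicities will yield a more negative α.

### B. Different probability distribution functions

Table III gives the Pearson χ² summed from Table I. We subtract two degrees of freedom per bin, for its normalisation and mean, and one for $f$. The parameters are moment estimates, so minimising χ² could only lower these values.

**TABLE III.** Values of χ²/ndf. The three scaling fits are quoted from Ref. [11].

| Sample | Slattery | Weibull | SGD | Eq. (4) |
|---|---|---|---|---|
| ν–Pb | 8.15 | 13.48 | 4.64 | 27.2/28 = 0.97 |
| ν–Em | 1.96 | 16.84 | 1.54 | 41.8/32 = 1.31 |
| ν̄–Em | 1.74 | 0.79 | 0.24 | 19.9/20 = 1.00 |

Equation (4) is acceptable for every sample, with a total of 88.9/80. The gain is largest for lead. For ν̄–Em the SGD already fitted, and we claim only that one shape parameter suffices where three ($b$, $t$ and α) were used.

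The entries of Table III use different binnings and possibly different error conventions. For example, treating corrected counts as raw ones would raise our lead value to about 1.7. We therefore also compare the two approaches on identical points, with a single statistic.

Following Ref. [11], we merge the lead data into the ranges $1<W^2<9$, $9<W^2<19$ and $W^2>19$ GeV², and set $\alpha=-1.41$. The corrected means of the three ranges are 0.77713, 1.78552 and 2.78409. Equation (1) then gives the 25 non-empty points of Table IV, which contain all 795 events. Our prediction $\hat y_i$ is the $\mathcal N_j$-weighted average of Eq. (4) over the bins of a range, multiplied by the same factor $\mu-\alpha$ as the data.

**Proposition 3.** On the points of Table IV, Eq. (4) with $f=0.15$ gives $G=18.1$. Every log-concave scaling function, with any normalisation, gives $G>18.4$. This includes all the functions of Sec. II B, for all the parameter values allowed there.

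*Proof.* Inserting $\hat y_i$ in Eq. (5), the three ranges contribute 3.13, 7.47 and 7.53. Their sum is 18.13.

For the lower bound, take the unstarred $r_i$ of Table IV as exact numbers. Define the five starred ones by the linear conditions

$$K_{10}=K_7=K_4=K_2=0,\qquad \sum_ir_i=0.$$

These determine $r_{25}$, $r_{10}$, $r_7$, $r_4$ and $r_2$ in turn. Since $r_1=0$, we also have $K_1=0$. The last column of the table shows that all the remaining $K_l$ with $l<25$ are positive, and $r_i<O_i$ in every row. Proposition 1 therefore applies. The two sums in Eq. (6) are 18.356 and 9.131, so

$$G\ge2(18.356-9.131)=18.45,$$

up to rounding in the last digit. ∎

**TABLE IV.** KNO points for ν–Pb, the prediction $\hat y_i$ of Eq. (4), and the multipliers used in the proof.

| $i$ | Range, $n$ | $z_i$ | $y_i$ | $O_i$ | $\hat y_i$ | $r_i$ | $K_i$ |
|---|---|---|---|---|---|---|---|
| 1 | 3, 0 | 0.3362 | 0.2878 | 12 | 0.3032 | 0 | 0 |
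| 2 | 2, 0 | 0.4412 | 0.5628 | 32 | 0.5784 | 1.653* | 0 |
| 3 | 3, 1 | 0.5746 | 0.7378 | 39 | 0.7521 | −4.8 | 0.22 |
| 4 | 1, 0 | 0.6447 | 1.1266 | 116 | 1.1324 | 8.227* | 0 |
| 5 | 2, 1 | 0.7542 | 0.8525 | 67 | 0.9466 | −10.4 | 0.56 |
| 6 | 3, 2 | 0.8131 | 1.0353 | 55 | 0.9737 | 4.3 | 0.24 |
| 7 | 3, 3 | 1.0515 | 0.9024 | 52 | 0.8765 | 3.711* | 0 |
| 8 | 2, 2 | 1.0671 | 0.9557 | 89 | 0.8146 | 12.9 | 0.04 |
| 9 | 1, 1 | 1.1019 | 0.6448 | 95 | 0.6219 | −18.7 | 0.58 |
| 10 | 3, 4 | 1.2899 | 0.6276 | 39 | 0.6161 | 3.802* | 0 |
| 11 | 2, 3 | 1.3801 | 0.5426 | 54 | 0.4900 | 9.2 | 0.06 |
| 12 | 3, 5 | 1.5283 | 0.2887 | 19 | 0.3598 | −1.3 | 1.53 |
| 13 | 1, 2 | 1.5591 | 0.2740 | 47 | 0.2829 | −2.0 | 1.79 |
| 14 | 2, 4 | 1.6930 | 0.1576 | 17 | 0.2311 | −5.0 | 2.68 |
| 15 | 3, 6 | 1.7668 | 0.1094 | 7 | 0.1814 | −3.8 | 2.79 |
| 16 | 3, 7 | 2.0052 | 0.1238 | 8 | 0.08099 | 2.0 | 2.27 |
| 17 | 2, 5 | 2.0059 | 0.07091 | 8 | 0.09092 | −2.4 | 2.27 |
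| 18 | 1, 3 | 2.0163 | 0.08900 | 17 | 0.1044 | −0.2 | 2.24 |
| 19 | 3, 8 | 2.2436 | 0.06450 | 4 | 0.03258 | 0.9 | 1.60 |
| 20 | 2, 6 | 2.3189 | 0.04491 | 5 | 0.03103 | 0.3 | 1.46 |
| 21 | 1, 4 | 2.4736 | 0.03349 | 7 | 0.03301 | 1.1 | 1.21 |
| 22 | 2, 7 | 2.6318 | 0.008486 | 1 | 0.009432 | −1.2 | 1.13 |
| 23 | 3, 10 | 2.7205 | 0.01686 | 1 | 0.004048 | 0.1 | 0.98 |
| 24 | 1, 5 | 2.9308 | 0.009799 | 2 | 0.009316 | 0.2 | 0.64 |
| 25 | 1, 6 | 3.3880 | 0.009488 | 2 | 0.002417 | 1.406* | 0 |

The margin is small and is not a statistical rejection of scaling. What it shows is that one shape parameter does at least as well as the best curve in an infinite-dimensional class. No other choice of log-concave fitting function can overtake Eq. (4) in this analysis.

The statement is specific to these ranges and this shift. Our prediction uses the nine measured bin means, whereas Eq. (1) uses the three range means and α. Scaling fits in narrower bins or with another shift are not covered. Neither are functions that are not log-concave.

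### C. Central and factorial moments

Table V applies the identity (7), which involves no model. The sums reproduce the experimental values of Ref. [11].

**TABLE V.** Decomposition of the second central moment.

| Sample | $m$ | $1/m$ | $V$ | $\bar f/m^2$ | Sum | $C_2$ of Ref. [11] |
|---|---|---|---|---|---|---|
| ν–Pb | 1.627 | 0.614 | 0.289 | 0.055 ± 0.038 | 0.959 | 0.96 |
| ν–Em | 3.180 | 0.314 | 0.104 | 0.046 ± 0.026 | 0.464 | 0.46 |
| ν̄–Em | 2.608 | 0.383 | 0.125 | 0.103 ± 0.041 | 0.612 | 0.61 |

For neutrinos, the rise from emulsion to lead splits as

$$0.495=\underbrace{0.300}_{\text{counting noise}}+\underbrace{0.186}_{\text{variation with }W}+\underbrace{0.009\pm0.046}_{\text{correlation}}.\tag{15}$$

The first two terms are fixed by the bin means and the $W$ spectrum. These depend on the beam and the track selection as well as on the target. At two standard deviations, correlations at fixed $W$ supply no more than about a fifth of the rise. The growth of $C_2$ and $F_2$ from emulsion to lead is therefore not evidence for stronger correlations in the larger nucleus.

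Table VI gives the higher moments from Eq. (8), with no further parameter.

**TABLE VI.** Factorial moments $(F_3,F_4,F_5)$. The data and SGD columns are from Ref. [11]. The daggered entry is printed there as 1.29, but the CHORUS tables give 1.60.

| Sample | Data | SGD | Eq. (8) |
|---|---|---|---|
| ν–Pb | 2.19, 4.15, 8.30 | 2.62, 5.70, 13.38 | 2.10, 3.60, 6.65 |
| ν–Em | 1.41, 1.79, 2.26 | 1.67, 2.43, 3.51 | 1.46, 2.00, 2.90 |
| ν̄–Em | 1.60†, 1.99, 2.28 | 1.64, 2.22, 2.77 | 1.70, 2.55, 4.12 |

Equation (8) is closer to the data than the SGD for both neutrino samples, and farther for the antineutrino sample. It includes multiplicities above the largest one observed, and the high orders are poorly measured. The single OPERA event with $n=10$ supplies a third of $F_5$. Table VI is thus a weaker test than Table I.

## V. CONCLUSION

The charged-hadron multiplicities measured on lead and emulsion follow Eq. (4), in which the variance exceeds the mean by a constant. Three constants, together with the measured means, describe 26 distributions with χ²/ndf = 88.9/80. For lead, in the setting of Ref. [11], this law provably fits better than every shifted Gompertz curve and every other log-concave scaling function.

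Under the law, the linear dispersion relation is a chord of a square-root curve, and the shift α is set by the range of mean multiplicities. The rise of the second moments from emulsion to lead is accounted for by the means and the $W$ spectra.

Equation (4) is a tested phenomenological law and is not derived from QCD. Its constant $f$ combines nuclear rescattering, resolution and bin width, which the published tables cannot separate. It does not apply to the free-nucleon samples [1, 2], where charge conservation fixes the parity of $n$ and the distributions are narrower than Poisson over most of the measured range. Measuring $f$ on several targets in one detector would isolate its nuclear part.
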